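# Kimura's conjecture for the Euler equations: vortex dipoles with finite cores follow geodesics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kimura's conjecture says that a tight pair of opposite point vortices on a surface moves along a geodesic. We prove it for solutions of the Euler equations with bounded vorticity, on every closed oriented surface. The cores may have a size proportional to the separation $\varepsilon$. A fixed concentrated travelling pair of the plane, chosen to maximize a conserved functional and scaled to size $\varepsilon$, follows a geodesic at constant speed. The error at time $s$ is $O(\varepsilon e^{Cs})$, up to times of order $\log(1/\varepsilon)$. The estimates are uniform as the cores shrink to points. Slightly unbalanced pairs follow magnetic geodesics.

## 1. Previous results

**Point vortices.** Kimura [10] stated the conjecture and verified it in constant curvature. Boatto and Koiller [2] treated general surfaces. Gustafsson [9, Theorem 7.1] showed in every genus, with the harmonic part of the flow included, that the leading terms of the equations of motion give the geodesic equation. He left convergence of trajectories open. Drivas, Glukhovskiy and Khesin [7] proved convergence at each fixed time and showed that slightly unbalanced pairs follow magnetic geodesics. Bartsch and Pistoia [1] constructed periodic dipoles near nondegenerate closed geodesics. All of these results concern the point-vortex ODE.

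**The Euler equations.** Suppose the separation is $\varepsilon$ and the cores have radius $\sigma\varepsilon$. The pair needs $1/\varepsilon$ of its own time units to travel a distance of order one.

In planar domains, the point-vortex approximation is known for $O(\log(1/\sigma))$ such units [12, 5]. Meyer [13] proved confinement of nearly radial cores for almost $1/\sigma$ units. Even if transferred to surfaces, these results would require $\sigma\le e^{-C/\varepsilon}$ and $\sigma\lesssim\varepsilon$, respectively.

The orbital stability theorem for planar pairs [4] assumes odd symmetry, which a general metric destroys. Exact solutions with finite cores are known on the round sphere [6, 14], and they rely on its symmetry.

**What is new.** I know of no previous proof of geodesic motion for Euler solutions on a general surface. Theorem 1 provides one, with a rate, on time intervals that grow without bound, and for all $\sigma$ below a constant independent of $\varepsilon$. Its endpoint $\sigma=0$ gives the geodesic and magnetic laws of [2, 7, 9] in every genus.

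## 2. Statement

Let $(M,g)$ be a smooth, closed, connected, oriented surface, and let $J$ be rotation by $\pi/2$. We consider Yudovich solutions $u(s)$ of the incompressible Euler equations. Their vorticity is bounded and is transported by an area-preserving flow, and their kinetic energy is conserved. Let $h$ be the harmonic part of $u$ in the Hodge decomposition.

### Profiles

Fix $\Lambda\ge1$. Put $o_\pm=(0,\pm\frac12)\in\mathbb R^2$, and let $D_\pm$ be the closed discs of radius $\frac14$ about $o_\pm$. A pair of functions $f_\pm$ on $\mathbb R^2$ has *core size* $\sigma$ if
$$0\le f_\pm\le\Lambda\sigma^{-2},\qquad |\{f_\pm>0\}|\le\Lambda\sigma^2,\qquad \int f_\pm=\Gamma_\pm,$$
where $\Gamma_-=1$, $\Gamma_+=1+\Gamma$ and $|\Gamma|\le\frac1{10}$. Throughout, $\ell=\log(1/\sigma)$.

We call $f=f_+-f_-$ a *profile* if, in addition, $f_\pm$ is supported in $B(o_\pm,\sqrt\sigma)$ and $\int yf\,dy=(0,W)$ for some $W$. Then $W=1+\Gamma/2+O(\sqrt\sigma)$.

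Let $\mathcal R(f)$ be the set of $q=q_+-q_-$ such that $q_\pm$ is equimeasurable with $f_\pm$ and vanishes outside $D_\pm$. With $N(\rho)=\frac12\rho^2-\log\rho$, define
$$\mathcal F(q)=\iint N(|y-y'|)\,q(y)q(y')=E(q)-Q(q),$$
where
$$E(q)=-\iint\log|y-y'|\,q(y)q(y'),\qquad Q(q)=\Big|\int yq\Big|^2-\int q\int|y|^2q .$$
The functional $\mathcal F$ is invariant under Euclidean motions and is conserved by planar Euler flow. Put $\mathcal F_*=\sup_{\mathcal R(f)}\mathcal F$. The *defect* of $f$ is $\mathcal D(f)=\mathcal F_*-\mathcal F(f)\ge0$. We call $f$ *extremal* if $\mathcal D(f)=0$.

Proposition 4 shows that every rearrangement class with small $\sigma$ contains an extremal profile. For $\Gamma=0$, extremal profiles are exact travelling waves of speed $W$.

### Initial data

A unit vector $\mathsf e\in T_cM$ defines scaled normal coordinates $z\mapsto\exp_c(\varepsilon z_1\mathsf e+\varepsilon z_2J\mathsf e)$. Write the area form as $\varepsilon^2j(z)\,dz$. The *equal-area coordinates* at $(c,\mathsf e)$ are
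$$y=\Big(\int_0^{z_1}j(\zeta,z_2)\,d\zeta,\ z_2\Big).$$
In these coordinates the area form is $\varepsilon^2dy$, and $y=z+O(\varepsilon^2)$ in $C^1$ on bounded sets.

Fix $(c_0,\mathsf e_0)$ and a profile $f$. In the corresponding equal-area coordinates, prescribe
$$\operatorname{curl}u(0)=\frac{2\pi}{\varepsilon}f(y)+\text{const}.\tag{1}$$
The constant makes the mean zero, and it vanishes if $\Gamma=0$. The two circulations are $\pm2\pi\varepsilon\Gamma_\pm$, so the pair has speed close to one. Other normalizations of the circulations only rescale time. Let $\omega_\pm(s)$ be the function $f_\pm(y)$ transported by the flow.

**Theorem 1.** *There are $\sigma_0>0$ and $C$, depending only on $(M,g)$ and $\Lambda$, with the following property. Let $f$ be a profile of core size $\sigma\le\sigma_0$, with $\Gamma=\beta\varepsilon$ and $|\beta|\le\Lambda$. Let $u$ satisfy (1) and $\|h(0)\|_{L^2}\le\Lambda\varepsilon$. Put*
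$$\eta=\mathcal D(f)+\|h(0)\|_{L^2}+\varepsilon^2,\qquad \kappa=\varepsilon+\frac{\eta}{\varepsilon\ell}.$$
*Let $\gamma$ be the unit-speed curve with initial data $(c_0,\mathsf e_0)$ and $\nabla_{\gamma'}\gamma'=(\beta/W)J\gamma'$. It is a geodesic if $\beta=0$.*

*On the interval of all $s\ge0$ with $C\kappa e^{Cs}\le1$, there are a curve $(c(s),\mathsf e(s))$ in the unit tangent bundle and an increasing function $\lambda(s)$ such that:*

**(a)** *Except for a fraction at most $C\varepsilon\kappa e^{Cs}$, the mass of $\omega_\pm(s)$ lies within distance $C\varepsilon(\sqrt\sigma+\kappa e^{Cs})$ of $\exp_{c(s)}(\pm\frac\varepsilon2J\mathsf e(s))$.*

**(b)** *The distance from $(c(s),\mathsf e(s))$ to $(\gamma,\gamma')(\lambda(s))$ is at most $C\kappa e^{Cs}$.*

**(c)** $|\lambda(s)-Ws|\le Ce^{Cs}\big(\kappa+\min\{\sqrt\eta,\sqrt\sigma\}\big)$.

*The same holds for two point vortices placed at $y=o_\pm$, with $\sigma=0$, $\kappa=\varepsilon$ and no exceptional mass.*

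**Corollary 2.**

1. *Let $f$ be extremal and $\|h(0)\|_{L^2}=O(\varepsilon^2)$. Up to a time of order $\log(1/\varepsilon)$, all but a fraction $C\varepsilon^2e^{Cs}$ of $\omega_\pm(s)$ lies within $C\varepsilon e^{Cs}$ of $\gamma(Ws)$. For $\beta=0$ one may use a single travelling wave $f$, independent of $\varepsilon$.*
2. *Let $f_\pm$ be radially nonincreasing about $o_\pm$, with $\sigma\le\sqrt\varepsilon$. Then all errors in Theorem 1 tend to zero with $\varepsilon$ on bounded time intervals. This includes smooth initial data.*
3. *The conclusion of part 2 holds for arbitrary profiles with $\operatorname{supp}f_\pm\subset B(o_\pm,\Lambda\sigma)$, provided $\varepsilon\ell\to\infty$.*

The corollary follows by inserting the defect bounds of Proposition 4 into $\kappa$.

### Method

A dipole may shed vorticity. Losing a fraction $m$ of one core bends its path with curvature of order $m/\varepsilon$, so we must prove $m\ll\varepsilon$.

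Energy bounds $m$ by the change in the length of the impulse, with the small factor $1/\ell$. A direct estimate bounds that change only by $m/\varepsilon$, which is insufficient for fixed $\sigma$. The main step, Section 5.2, improves $m/\varepsilon$ to $m$. It uses the fact that shed vorticity is swept past the dipole.

Maximizing energy over rearrangements goes back to Kelvin and Arnold; we use Burton's framework [3]. Energy is used to control stray vorticity in [16, 13]. The symmetrized weak formulation is due to Delort and Schochet [15]. Deriving geodesic motion from approximate Killing fields parallels [8].

From now on, constants in $\lesssim$ and $O(\cdot)$ depend only on $(M,g)$, $\Lambda$ and the number of derivatives taken.

## 3. The planar variational problem

If $0\le q\le\Lambda\sigma^{-2}$, then $\log^+(1/\rho)\le\ell+\log^+(\sigma/\rho)$ gives
$$\int\log^+\frac1{|x-y|}\,q(y)\,dy\le\ell\int q+C.\tag{2}$$

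Call $q=q_+-q_-$ a *part* of $f$ if $q_\pm$ vanishes outside $D_\pm$ and is equimeasurable with the restriction of $f_\pm$ to some measurable set.

**Lemma 3.** *There is $C_1=C_1(\Lambda)$ with the following property. Let $f_\pm$ have core size $\sigma$, and let $q$ be a part of $f$ with $\mathcal F(q)\ge\mathcal F_*-\Delta$, where $\Delta\ge0$. Suppose $\rho\le1$ and $\log(\rho/\sigma)\ge C_1(1+\Delta)$. Then there are $x_\pm\in D_\pm$ such that*
$$n:=\sum_\pm\Big(\Gamma_\pm-\int_{B(x_\pm,\rho)}q_\pm\Big)\le\frac{\Delta}{\log(\rho/\sigma)}.$$
*Moreover, there is $\tilde q\in\mathcal R(f)$ with $\tilde q_\pm$ supported in $B(x_\pm,\rho)$, $\|\tilde q-q\|_1\le2n$ and $\mathcal F(\tilde q)\ge\mathcal F(q)$.*

*Proof.* The discs $D_\pm$ are separated, so
$$\mathcal F(q)=E(q_+)+E(q_-)+\mathcal B(q),$$
where $\mathcal B$ is a quadratic form with bounded kernel. Radial rearrangements give $\mathcal F_*\ge(\Gamma_+^2+\Gamma_-^2)\ell-C$. By (2), $E(q_\pm)\le\Gamma_\pm^2\ell+C$. Hence
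$$E(q_\pm)\ge\Gamma_\pm^2\ell-C-\Delta .$$

We treat the plus sign; the minus sign is identical. Let $p=-\log|\cdot|*q_+$, which is nonnegative on $D_+$. Let $x_+$ maximize $p$ on $D_+$. Then $p(x_+)\ge\Gamma_+\ell-C(1+\Delta)$.

Let $n'$ be the mass of $q_+$ outside $B(x_+,\rho/2)$. By (2),
$$p(x_+)\le(\Gamma_+-n')\ell+n'\log(2/\rho)+C,$$
so $n'\log(\rho/\sigma)\lesssim1+\Delta$. Using (2) again, outside $B(x_+,\rho)$ we have
$$p\le(\Gamma_+-n')\log(2/\rho)+n'\ell+C\le\Gamma_+\log(1/\rho)+C(1+\Delta).$$

Choose $C_0=C_0(\Lambda)$ so that $T=B(x_+,C_0\sigma)\cap D_+$ has area at least $2\Lambda\sigma^2$. For large $C_1$ this is possible, and $T\subset B(x_+,\rho)$. Since $|\nabla p|\lesssim1/\sigma$,
$$p\ge\Gamma_+\ell-C(1+\Delta)\quad\text{on }T.$$

Keep $q_+$ on $B(x_+,\rho)$. Rearrange the rest of $q_+$, together with the missing portion of $f_+$, into $T\setminus\{q_+>0\}$. There is enough room for this. Call the result $\tilde q_+$.

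The added mass is the plus term $n_+$ of $n$, and the removed mass is at most $n_+$. Logarithmic energy is nonnegative for signed densities in a disc of radius $\frac14$ [11, Chapter I]. Therefore
$$E(\tilde q_+)-E(q_+)\ge2\int p\,(\tilde q_+-q_+)\ge2n_+\big[\Gamma_+\log(\rho/\sigma)-C(1+\Delta)\big].$$
Also $|\mathcal B(\tilde q)-\mathcal B(q)|\lesssim n$. Since $\Gamma_\pm\ge\frac9{10}$, for large $C_1$ we obtain
$$\Delta\ge\mathcal F(\tilde q)-\mathcal F(q)\ge n\log(\rho/\sigma).\qquad\square$$

**Proposition 4.** *Let $\sigma$ be small in terms of $\Lambda$.*

1. *For every pair $f_\pm$ of core size $\sigma$, the class $\mathcal R(f)$ contains an extremal profile. If $f$ is extremal and $\Gamma=0$, then $2\pi f(y_1-Wt,y_2)$ solves the planar vorticity equation.*
2. *If $f_\pm$ are radially nonincreasing about $o_\pm$, then $\mathcal D(f)\lesssim\sigma^2$.*
3. *If $f$ is a profile with $\operatorname{supp}f_\pm\subset B(o_\pm,\Lambda\sigma)$, then $\mathcal D(f)\lesssim1$.*

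*Proof.* **Part 1.** First let $k\in L^2$ have mean zero and support in $|y|\le\frac34$. Put $\psi=\log|\cdot|*k$, so that $\|\nabla\psi\|_2^2=2\pi E(k)$. For a unit vector $a$, let $\phi=(a\cdot y)\min\{1,\frac9{16}|y|^{-2}\}$. Then $\|\nabla\phi\|_2^2=2\pi\cdot\frac9{16}$, and
$$\Big|\int(a\cdot y)\,k\Big|=\frac1{2\pi}\Big|\int\nabla\phi\cdot\nabla\psi\Big|\le\tfrac34\sqrt{E(k)}.$$
Hence $\mathcal F(k)\ge0$.

We use the following result from [3]. On a bounded domain, the weak $L^2$ closure of a rearrangement class is weakly compact, and every continuous linear functional attains its maximum over this closure at a rearrangement.

The functional $\mathcal F$ is weakly continuous, so it has a maximizer $\bar q$ on the weak closure of $\mathcal R(f)$. Choose $q\in\mathcal R(f)$ with $\mathcal F'(\bar q)(q-\bar q)\ge0$. Since $\mathcal F(q-\bar q)\ge0$, the function $q$ is also a maximizer.

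By Lemma 3 with $\Delta=0$, each $q_\pm$ is supported in a disc of radius $e^{C_1}\sigma$. Let $d$ be the distance between their centroids. Taylor's formula gives
$$\mathcal F_*=\mathcal F(q_+)+\mathcal F(q_-)-2\Gamma_+\Gamma_-N(d)+O(\sigma^2).\tag{3}$$
Compare this with the translates of $q_\pm$ whose centroids are $o_\pm$. Since $N(d)\ge N(1)+\frac12(d-1)^2$, we get $|d-1|\lesssim\sigma$. The Euclidean motion taking the centroids to $(0,\pm d/2)$ turns $q$ into an extremal profile.

Now let $f$ be extremal with $\Gamma=0$, and put $\psi=\log|\cdot|*f$. For $\phi\in C_c^\infty$, the flow of $J\nabla\phi$ keeps $f$ in $\mathcal R(f)$ for short times. Differentiating $\mathcal F$ along this flow gives
$$\int f\,\big(J\nabla\psi-(W,0)\big)\cdot\nabla\phi=0.$$
This is the travelling-wave equation.

**Part 2.** The function $N$ decreases on $(0,1)$, so the Riesz rearrangement inequality gives $\mathcal F(q_\pm)\le\mathcal F(f_\pm)$. Combine this with (3), with $N(d)\ge N(1)$, and with the same Taylor expansion for $f$.

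**Part 3.** We have $E(f_\pm)\ge\Gamma_\pm^2\ell-C$, while (2) gives $\mathcal F_*\le(\Gamma_+^2+\Gamma_-^2)\ell+C$. $\square$

## 4. The rescaled equations

We now use the metric $\varepsilon^{-2}g$ and the time $t=s/\varepsilon$. The letter $s$ always means $\varepsilon t$. The diameter is $O(1/\varepsilon)$, and the Gauss curvature satisfies $|\nabla^jK|\lesssim\varepsilon^{2+j}$. Inequality (2) remains valid with the Riemannian distance $d$.

With $\omega=\omega_+-\omega_-$, the rescaled velocity satisfies $\operatorname{curl}u=2\pi(\omega-\Gamma/|M|)$. Let $G$ be the mean-zero Green function, and put $\mathcal G=-2\pi G+\log(1/\varepsilon)$. Then
$$u=u_\omega+h,\qquad u_\omega(x)=\int k(x,x')\,\omega(x'),\qquad k=J\nabla_x\mathcal G.$$

**The kernel.** Everywhere, $\mathcal G=\log d+O(1)$ and $|\nabla^j\mathcal G|\lesssim d^{-j}$ for $j\ge1$. For $d$ below a small multiple of $1/\varepsilon$,
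$$\mathcal G=\log d+R,\qquad|\nabla^jR|\lesssim\varepsilon^j\quad(j\ge0).\tag{4}$$

These bounds follow by scaling from the smoothness of $2\pi G+\log d_g$ near the diagonal, which we recall. In an isothermal coordinate with $g=a|dw|^2$, the function $2\pi G+\log|w-w'|$ is smooth by elliptic regularity. Put $\zeta=w-w'$. The smooth function $\Sigma=d_g^2=a(w')|\zeta|^2+O(|\zeta|^3)$ satisfies $\Sigma_\zeta\Sigma_{\bar\zeta}=a\Sigma$.

If $b\zeta^n$, with $n\ge3$, were the lowest pure power in the Taylor series of $\Sigma$, this equation would give $nb=b$. So every Taylor polynomial of $\Sigma$ is divisible by $|\zeta|^2$. Hence $\Sigma/|\zeta|^2$ is smooth and positive.

**Symmetrization.** For a vector field $Y$, put
$$S_Y(x,x')=\langle k(x,x'),Y(x)\rangle+\langle k(x',x),Y(x')\rangle.$$
Let $\alpha$ be the unit-speed geodesic between two nearby points. Since $J\alpha'$ is parallel, the contribution of $\log d$ to $S_Y$ is
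$$S_Y^0=\frac1d\int_0^d\langle\nabla_{\alpha'}Y,J\alpha'\rangle.\tag{5}$$
Consequently, for all pairs of points,
$$|S_Y|\lesssim\|\nabla Y\|_\infty+\varepsilon\|Y\|_\infty.\tag{6}$$
If $Y=\nabla\phi$, only the trace-free part of $\nabla^2\phi$ enters (5). The transport equation gives
$$\frac d{dt}\int\phi\,\omega=\int\big(\partial_t\phi+\langle h,\nabla\phi\rangle\big)\omega+\frac12\iint S_{\nabla\phi}\,\omega\omega.\tag{7}$$

**The harmonic part.** Write $\|h\|$ for the rescaled $L^2$ norm. The hypotheses give $\|h(0)\|\le\Lambda$ and $\varepsilon\|h(0)\|\le\eta$. Harmonic fields form a finite-dimensional space, so $|\nabla^jh|\lesssim\varepsilon^{j+1}\|h\|$.

For a fixed harmonic field $X$, Euler's equation gives
$$\frac d{dt}\int\langle h,X\rangle=\int\operatorname{curl}u\,\langle u,JX\rangle.\tag{8}$$
Take $X$ to be the current value of $h$. We have $\langle h,Jh\rangle=0$ and $\int\langle u,Jh\rangle=0$. Thus (6) yields
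$$\frac12\frac d{dt}\|h\|^2=\pi\iint S_{Jh}\,\omega\omega=O(\varepsilon^2\|h\|).$$

Put $\mathcal E=-\iint\mathcal G\,\omega\omega$. Conservation of energy says that $2\pi\mathcal E+\|h\|^2$ is constant. Therefore
$$\|h(t)\|\le\|h(0)\|+C\varepsilon s,\qquad|\mathcal E(t)-\mathcal E(0)|+\varepsilon^2\int_0^t\|h\|\lesssim\eta(1+s)^2.\tag{9}$$

**The far field.** Write $r=d(c,\cdot)$ for a point $c$. Suppose $\mu$ is supported in $r\le1$, with $\|\mu\|_1\le3$ and $|\int\mu|\le(\Lambda+1)\varepsilon$. Subtract $k(x,c)$ from the kernel and use $r\lesssim1/\varepsilon$. This gives
$$|\nabla^ju_\mu|\lesssim r^{-2}+\varepsilon r^{-1}\lesssim r^{-2}\qquad(r\ge2).\tag{10}$$
Fix $L\ge16$ so that $|u_\mu|\le\frac1{100}$ on $r\ge L/8$ for every such $\mu$.

## 5. Proof of Theorem 1

Fix a smooth cutoff $\chi:[0,\infty)\to[0,1]$, equal to $1$ on $[0,1]$ and to $0$ on $[2,\infty)$. Fix $\theta\in C_c^\infty(B(0,1))$ with $\theta=z_1$ on $D_+$ and $\theta=0$ on $D_-$.

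For $c\in M$, let $Z=\exp_c^{-1}x$. Define the *localized impulse* $P\in T_cM$ by
$$\langle P,a\rangle=\int\phi_a\,\omega,\qquad\phi_a=\chi\Big(\frac r{2L}\Big)\Big(1-\frac{K(c)r^2}6\Big)\langle a,Z\rangle.$$
Where $P\ne0$, put
$$e_2=P/|P|,\qquad e_1=-Je_2,\qquad z_i=\langle Z,e_i\rangle,$$
$$A=\int\chi\Big(\frac r{2L}\Big)r^2\omega,\qquad\xi=\int\theta(z)\,\omega.$$

These quantities are $C^1$ functions of $(t,c)$. We define the centre $c(t)$ by the ODE
$$\dot c=v:=h(c)+(1+\xi)|P|e_1,\qquad c(0)=c_0.\tag{11}$$
Initially $|P|=W+O(\varepsilon^2)$, the angle between $e_1$ and $\mathsf e_0$ is $O(\varepsilon^2)$, and $|A|+|\xi|\lesssim\sqrt\sigma+\varepsilon$.

Let $B_\pm=\{|z-o_\pm|\le\frac18\}$. Split the vorticity into cores and tail:
$$\mu_\pm=\omega_\pm1_{B_\pm},\qquad\mu=\mu_+-\mu_-,\qquad\tau=\omega-\mu.$$
Put $m=\|\tau\|_1$ and $m_*(t)=\max_{[0,t]}m$. The function $m$ is continuous, and $m(0)=0$.

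Let $\delta$ be a small constant, to be fixed in Section 5.4. No implicit constant depends on $\delta$. We work on an interval starting at $t=0$ on which
$$m\le\varepsilon,\qquad\big||P|-1\big|+|\xi|\le\tfrac1{100},\qquad\vartheta(t):=\sqrt\sigma+\kappa(1+s)^2+\int_0^tm\le\delta.\tag{B}$$
On this interval, $\|h\|\lesssim1$ by (9). Also $|\int\mu-\Gamma|\le m\le\varepsilon$, so (10) applies to $\mu$.

### 5.1. Moment equations

We have $Z=-\operatorname{grad}_c(d^2/2)$. The Jacobi equation therefore gives, for fixed $x$ with $r\le4L$,
$$D_tZ=-v+\frac K3\big(r^2v-\langle Z,v\rangle Z\big)+O(\varepsilon^3),\qquad K=K(c).$$
Let $a$ be a parallel unit field along $c$. It follows that, on $r\le2L$,
$$\partial_t\phi_a=-\langle a,v\rangle\big(1-\tfrac12Kr^2\big)+O(\varepsilon^3).$$
Put $b_a=\partial_t\phi_a+\langle h,\nabla\phi_a\rangle$. By (11), on $r\le2L$,
$$b_a=-(1+\xi)|P|\langle a,e_1\rangle\big(1-\tfrac12Kr^2\big)+O(\varepsilon^3+\varepsilon^2\|h\|).\tag{12}$$

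In normal coordinates on $r\le2L$, the metric agrees up to $O(\varepsilon^3)$ in $C^1$ with the metric of constant curvature $K$. For that metric, the Hessian of $\langle a,Z\rangle\sin(\sqrt Kr)/(\sqrt Kr)$ is $-K$ times the function times the identity. This function differs from $\phi_a$ by $O(\varepsilon^4)$ in $C^2$. Hence, on $r\le2L$,
$$\nabla^2\phi_a=-K\phi_a\,\mathrm{Id}+O(\varepsilon^3),\qquad\nabla^2r^2=2\,\mathrm{Id}+O(\varepsilon^2),\qquad\nabla^2z_1=O(\varepsilon^2).\tag{13}$$

Let $w(x)=\int J\nabla_xR(x,x')\mu(x')$. By (4) and $\int\mu=O(\varepsilon)$, we have $|w|\lesssim\varepsilon^2$ and $|\nabla w|\lesssim\varepsilon^3$ on $r\le1$. So $\langle w,\nabla\phi_a\rangle$ has size $O(\varepsilon^2)$ and oscillation $O(\varepsilon^3)$ there. Together with (5) and (13), this gives
$$\frac12\iint S_{\nabla\phi_a}\mu\mu=\frac12\iint S^0_{\nabla\phi_a}\mu\mu+\int\langle w,\nabla\phi_a\rangle\mu=O(\varepsilon^3).$$

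By (6), the tail–tail term in (7) is $O(m^2)$. Therefore
$$\langle D_tP,a\rangle=\int b_a\mu+\int F_a\tau+O(\varepsilon^3+m^2),\tag{14}$$
where
$$F_a(x)=b_a(x)+\int S_{\nabla\phi_a}(x,x')\mu(x')=O(1).$$
In particular, $D_tP=-\Gamma(1+\xi)|P|e_1+O(m+\varepsilon^2)$. This means
$$\frac d{dt}|P|=O(m+\varepsilon^2),\qquad D_te_1=\beta\varepsilon(1+\xi)e_2+O(m+\varepsilon^2).\tag{15}$$
So the frame rotates at rate $O(\varepsilon)$.

Next apply (7) to $A$. All terms involving $\tau$ are $O(m)$. The core–core term is $O(\varepsilon^2)$, by (13) and the bound on $w$. On the cores,
$$\partial_tr^2+\langle h,\nabla r^2\rangle=-2(1+\xi)|P|z_1+O(\varepsilon^2).$$
Since $\langle P,e_1\rangle=0$, we have $\int z_1\mu=O(m+\varepsilon^2)$. Thus
$$\dot A=O(m+\varepsilon^2).\tag{16}$$

Finally apply (7) to $\xi$. On $B_+$ we have $\partial_tz_1=-(1+\xi)|P|+O(\varepsilon)$. The self-interaction of $\mu_+$ is $O(\varepsilon)$, by (4), (5) and (13). The tail and harmonic terms are also $O(\varepsilon)$. Only the velocity induced on $\mu_+$ by $-\mu_-$ remains, and we get
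$$\dot\xi=-|P|\xi+(V-|P|)+O(\varepsilon),\qquad V=\iint\frac{z_2-z_2'}{|z-z'|^2}\,\mu_+(z)\mu_-(z').\tag{17}$$

### 5.2. The length of the impulse

**Lemma 5.** *Under (B),*
$$\big||P(t)|-|P(0)|\big|\lesssim m_*(t)+\varepsilon\int_0^tm_*+\eta(1+s)^2.$$

*Proof.* At each instant, use (14) with the parallel field $a$ that equals $e_2$ at that instant. Write $F$ for the resulting function $F_a$. The main term of (12) vanishes. By (4), (5) and (13), it follows that $|F|\lesssim\varepsilon$ on $r\le2L$.

On $r\ge L$ the function $F$ is smooth in space, and
$$|\nabla^jF|\lesssim r^{-2}\qquad(j\le2).$$
This is immediate for $L\le r\le4L$. For $r\ge4L$ we have
$$F(x)=\int\langle k(x',x),\nabla\phi_a(x')\rangle\mu(x'),$$
and we subtract the value of the integrand at $x'=c$, as in (10).

For a small constant $s_0$, chosen below, set
$$\tilde F=\big(1-\chi(r/L)\big)\chi(\varepsilon r/s_0)F.$$
Then $|F-\tilde F|\lesssim\varepsilon$, so
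$$\frac d{dt}|P|=\int\tilde F\tau+O(\varepsilon^3+\varepsilon^2\|h\|+\varepsilon m).\tag{18}$$
We claim that, on every subinterval $[t_0,t_1]$ of length at most $s_0/\varepsilon$,
$$\Big|\int_{t_0}^{t_1}\!\!\int\tilde F\tau\,dt\Big|\lesssim m_*(t_1).\tag{19}$$

*Trajectories.* Let $U=(1-\chi(8r/L))u_\mu$. This field is continuous in time and smooth in space. It satisfies
$$|U|\le\tfrac1{100},\qquad|\nabla^jU|\lesssim(1+r)^{-2},\qquad U=u_\mu\ \text{ on }r\ge L/4.$$
Along a trajectory of $U$, in the moving coordinates,
$$|\dot z+(1,0)|\le|U|+|v-e_1|+O(\varepsilon r).$$
The last term accounts for curvature and for the rotation of the frame. Fix $s_0$ so that $3s_0/\varepsilon$ is less than half the injectivity radius and, for small $\varepsilon$,
$$|\dot z+(1,0)|\le\tfrac1{10}\qquad\text{while }r\le3s_0/\varepsilon.\tag{20}$$

Since $|\dot r|\le2$, on $[t_0,t_1]$ each trajectory either stays in $r\ge s_0/\varepsilon$ or stays in $r\le3s_0/\varepsilon$. In the second case $\dot z_1\le-\frac9{10}$. In both cases,
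$$\int_{t_0}^{t_1}(1+r)^{-2}\,dt\lesssim1.\tag{21}$$

*A corrector.* Using a fixed cutoff in $z_1$, write $\tilde F=F^-+F^+$, with $F^-$ supported in $z_1\le1$ and $F^+$ supported in $z_1\ge-1$. Let $X$ be the trajectory of $U$ with $X(t)=x$. Define
$$\Phi(t,x)=\int_{t_0}^tF^-(t',X(t'))\,dt'-\int_t^{t_1}F^+(t',X(t'))\,dt'.$$
Then $\partial_t\Phi+\langle U,\nabla\Phi\rangle=\tilde F$.

Each of the two terms solves a transport equation with zero data at one endpoint. Differentiate this equation up to twice in space. The resulting coefficients and sources, including the curvature term $KU$, are $O((1+r)^{-2})$. Gronwall's inequality and (21) give
$$\|\Phi(t)\|_{C^2}\lesssim1.$$

Moreover, $\Phi=0$ on $r\le L/4$. To see this, suppose $r(t)\le L/4$, and let $t'\le t$ satisfy $z_1(t')\le1$. By (20), $t-t'\le\frac{10}9(L/4+1)$, and hence
$$r(t')\le\frac L4+\frac{11}9\Big(\frac L4+1\Big)<L.$$
So the backward trajectory misses the support of $F^-$. In the same way, the forward trajectory misses the support of $F^+$.

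*Conclusion.* The function $\Phi$ vanishes near the cores, and $u_\mu=U$ wherever $\nabla\Phi\ne0$. Therefore
$$\frac d{dt}\int\Phi\,\omega=\int\tilde F\tau+\int\langle h,\nabla\Phi\rangle\tau+\frac12\iint S_{\nabla\Phi}\,\tau\tau=\int\tilde F\tau+O(\varepsilon m).$$
Here we used (6) and $m\le\varepsilon$. No pointwise bound on $\tau$ is needed, which makes the estimate uniform in $\sigma$. Since $|\int\Phi\omega|\lesssim m$, integration proves (19).

Divide $[0,t]$ into intervals of length $s_0/\varepsilon$ and one shorter final interval. Since $m_*$ is nondecreasing, the bounds (19) add up to $O(m_*(t)+\varepsilon\int_0^tm_*)$. Now integrate (18) and use (9). $\square$

### 5.3. The energy estimate

Fix $t$, and use the equal-area coordinates $y$ at $(c(t),e_1(t))$. Let $q_\pm$ be the restriction of $\omega_\pm$ to $\{y\in D_\pm\}$. Then $q=q_+-q_-$ is a part of $f$.

Put $\tau'=\omega-q$. Then $\|\tau'\|_1\le m$ and $\int q=\Gamma+O(m)=O(\varepsilon)$. We estimate the three terms of $\mathcal E$ in the splitting $\omega=q+\tau'$.

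*The core term.* On the support of $q$, we have $\log d=\log|y-y'|+O(\varepsilon^2)$. Expand $R$ to first order about $(c,c)$. By (4) and $\int q=O(\varepsilon)$, we get $\iint Rqq=O(\varepsilon^2)$. Hence
$$-\iint\mathcal Gqq=E(q)+O(\varepsilon^2).$$
In the same way, $\mathcal E(0)=E(f)+O(\varepsilon^2)$.

*The cross term.* This term is $2\int\tau'(p_+-p_-)$, where $p_\pm=-\int\mathcal Gq_\pm$. On $r\ge2$,
$$|p_+-p_-|\lesssim1+\varepsilon\log(1/\varepsilon)\lesssim1.$$
On $r\le2$ we have $p_\pm\ge-C$.

The positive part of $\tau'$ lies outside $\{y\in D_+\}$, and hence at distance at least $\frac1{10}$ from $B_+$. The mass of $q_+$ outside $B_+$ is at most $\varepsilon$. So (2) gives $p_+\le C+\varepsilon\ell$ wherever $\tau'>0$. Likewise $p_-\le C+\varepsilon\ell$ wherever $\tau'<0$. The cross term is therefore at most $C(1+\varepsilon\ell)m$.

*The tail term.* By (2),
$$\iint|\mathcal G|\,|\tau'|\,|\tau'|\lesssim m\big(m\ell+1+m\log(1/\varepsilon)\big)\lesssim(1+\varepsilon\ell)m.$$

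Combining these estimates with (9) gives
$$E(q)\ge E(f)-C\eta(1+s)^2-C(1+\varepsilon\ell)m.$$

Next, $Q(q)=|P|^2-\Gamma A+O(m+\varepsilon^2)$, and the same formula holds for $Q(f)$ at $t=0$. By Lemma 5, (16) and $|\Gamma|\lesssim\varepsilon$,
$$|Q(q)-Q(f)|\lesssim m_*+\varepsilon\int_0^tm_*+\eta(1+s)^2.$$
Since $\mathcal D(f)\le\eta$, we conclude that $\mathcal F(q)\ge\mathcal F_*-\Delta(t)$, where
$$\Delta(t)=C_2\Big[\eta(1+s)^2+(1+\varepsilon\ell)m_*(t)+\varepsilon\int_0^tm_*\Big].\tag{22}$$

### 5.4. Closing the bootstrap

We have $\eta/\ell\le\varepsilon\kappa$ and $m_*\le\varepsilon\le\kappa$. So (22) gives
$$\Delta/\ell\lesssim\kappa(1+s)^2\le\vartheta\le\delta.$$
For small $\delta$, Lemma 3 therefore applies with $\rho=\sqrt\sigma$. It gives points $x_\pm\in D_\pm$ such that the total mass of $\omega_\pm$ outside the respective discs $B(x_\pm,\sqrt\sigma)$ is at most
$$n\le2\Delta/\ell\lesssim\vartheta.\tag{23}$$

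Evaluating the moments, we find, each up to an error $O(\vartheta)$,
$$(0,|P|)=x_+-x_-,\qquad A=|x_+|^2-|x_-|^2,\qquad\xi=(x_+)_1,\qquad V=\frac{(x_+-x_-)_2}{|x_+-x_-|^2}.$$
By (15), (16) and the initial values, $|P|=1+O(\vartheta)$ and $A=O(\vartheta)$. Hence
$$V-|P|=O(\vartheta).\tag{24}$$
Since $\vartheta$ is nondecreasing, the damping in (17) gives $\xi=O(\vartheta)$. The first three moment relations now yield
$$x_\pm=o_\pm+O(\vartheta).\tag{25}$$

For small $\delta$, the discs $B(x_\pm,\sqrt\sigma)$ thus lie in $B_\pm$, so $m\le n\le2\Delta/\ell$. As $\Delta$ is nondecreasing, also $m_*\le2\Delta/\ell$.

Condition (B) implies $\sigma\le\delta^2$ and $\varepsilon\le\delta$. For small $\delta$ we therefore have $2C_2(\ell^{-1}+\varepsilon)\le\frac12$. Absorbing the middle term of (22) gives
$$m_*(t)\lesssim\frac1\ell\Big[\eta(1+s)^2+\varepsilon\int_0^tm_*\Big].$$
Gronwall's inequality yields $m_*\lesssim(\eta/\ell)e^{Cs}$. Consequently, for a constant $C_3$ independent of $\delta$,
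$$\Delta\le C_3\eta e^{C_3s},\qquad m\le n\le C_3\varepsilon\kappa e^{C_3s},\qquad\vartheta\le\sqrt\sigma+C_3\kappa e^{C_3s}.\tag{26}$$

Now fix $\delta$ small enough for all the steps above, and so that the bound $\big||P|-1\big|+|\xi|\lesssim\vartheta$ gives at most $\frac1{200}$. Put $\sigma_0=\delta^2/4$.

As long as $C_3\kappa e^{C_3s}<\delta/2$, all three inequalities in (B) are strict. They hold initially, and the solution of (11) continues while $P\ne0$. By continuity, (B) and (26) hold on this entire interval.

Returning to the original scale, (23), (25) and (26) prove **(a)**, with $\mathsf e$ the $g$-unit vector along $e_1$.

### 5.5. The path and the speed

Define
$$\lambda(s)=\varepsilon\int_0^{s/\varepsilon}(1+\xi)|P|\,dt.$$
Then $\frac12\le\lambda'\le2$. By (15) and (26), $|P|=W+O(\kappa e^{Cs})$. In the original metric, (11) and (15) become
$$\frac{dc}{d\lambda}=\mathsf e+O(\varepsilon),\qquad\frac{D\mathsf e}{d\lambda}=\frac\beta WJ\mathsf e+O(\kappa e^{Cs}).$$
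Without the error terms, this is the equation for $(\gamma,\gamma')$ on the compact unit tangent bundle. Its Lipschitz constant is uniformly bounded, and the initial error is $O(\varepsilon^2)$. Gronwall's inequality proves **(b)**.

To find the speed when $\sigma$ is fixed, we improve (24). Take $\tilde q$ from Lemma 3. For real $|a|\le\frac18$, put
$$I(a)=\mathcal F\big(\tilde q_+(\,\cdot-(0,a))-\tilde q_-\big).$$
By (25), these translates belong to $\mathcal R(f)$. Hence $I(a)\le I(0)+\Delta$.

Only the interaction between the two separated cores depends on $a$, so $|I'|+|I''|\lesssim1$. It follows that $|I'(0)|\lesssim\sqrt\Delta$. On the other hand,
$$I'(0)=2\iint\Big(\frac{y_2-y_2'}{|y-y'|^2}-(y_2-y_2')\Big)\tilde q_+(y)\tilde q_-(y')=2(V-|P|)+O(n+\varepsilon).$$
Combining this with (24) and (26),
$$\big|V-|P|\big|\lesssim\nu(s):=e^{Cs}\big(\kappa+\min\{\sqrt\eta,\sqrt\sigma\}\big).$$
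Equation (17) now gives $|\xi(t)|\lesssim e^{-t/2}+\nu(s)$. Therefore $|\lambda(s)-Ws|\lesssim\varepsilon+s\nu(s)$, which proves **(c)**.

### 5.6. Point vortices

Let $\omega=\Gamma_+\delta_{x_+}-\Gamma_-\delta_{x_-}$. In the equations of [9], each vortex moves with the velocity $u$, with its own $\log d$ term omitted. The harmonic part obeys (8) with the same convention. Thus (7) and the bound on $\|h\|$ in (9) hold, with $S^0_Y=0$ on the diagonal.

Replace the first condition in (B) by the requirement that the vortices lie in $B_\pm$. Then $\tau=0$, and Section 5.1 is unchanged. Sections 5.2 and 5.3 are not needed.

The derivation of (24) and (25) applies to the vortices themselves, with $n=0$ and $\vartheta=\varepsilon(1+s)^2$. This closes the bootstrap and gives (a). Section 5.5, using only (24) for the speed, gives (b) and (c). This completes the proof of Theorem 1. $\square$

## 6. Scope

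The constant $\sigma_0$ is small, so dipoles whose cores touch, such as the Lamb–Chaplygin dipole, are not covered. The theorem controls all but a small fraction of the vorticity, and it does not confine the support. For fixed $\sigma$, it gives convergence when $\mathcal D(f)+\|h(0)\|_{L^2}=o(\varepsilon)$. I do not claim that this condition is necessary.

## References

1. T. Bartsch, A. Pistoia, *Periodic vortex dipoles near closed geodesics on Riemannian surfaces*, arXiv:2611.12743.
2. S. Boatto, J. Koiller, *Vortices on closed surfaces*, Fields Inst. Commun. 73 (2015); arXiv:0802.4313.
3. G. R. Burton, *Rearrangements of functions, maximization of convex functionals, and vortex rings*, Math. Ann. 276 (1987).
4. G. R. Burton, H. J. Nussenzveig Lopes, M. C. Lopes Filho, *Nonlinear stability for steady vortex pairs*, Comm. Math. Phys. 324 (2013).
5. P. Buttà, C. Marchioro, *Long time evolution of concentrated Euler flows with planar symmetry*, arXiv:1611.04914.
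6. D. Cao, S. Li, G. Wang, *Desingularization of vortices for the incompressible Euler equation on a sphere*, arXiv:2411.07645.
7. T. D. Drivas, D. Glukhovskiy, B. Khesin, *Singular vortex pairs follow magnetic geodesics*, arXiv:2401.08512.
8. R. Geroch, P. S. Jang, *Motion of a body in general relativity*, J. Math. Phys. 16 (1975).
9. B. Gustafsson, *Vortex pairs and dipoles on closed surfaces*, arXiv:2201.00528 (numbering of the January 2022 version).
10. Y. Kimura, *Vortex motion on surfaces with constant curvature*, Proc. R. Soc. Lond. A 455 (1999).
11. N. S. Landkof, *Foundations of Modern Potential Theory*, Springer, 1972.
12. C. Marchioro, M. Pulvirenti, *Vortices and localization in Euler flows*, Comm. Math. Phys. 154 (1993).
13. D. Meyer, *Long time confinement of multiple concentrated vortices*, arXiv:2506.01477.
14. T. Sakajo, C. Zou, *Regularization for point vortices on $\mathbb S^2$*, arXiv:2411.11388.
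15. S. Schochet, *The weak vorticity formulation of the 2-D Euler equations and concentration-cancellation*, Comm. Partial Differential Equations 20 (1995).
16. B. Turkington, *On the evolution of a concentrated vortex in an ideal fluid*, Arch. Rational Mech. Anal. 97 (1987).
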